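\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Cr}{\mathcal{C}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\one}{\mathbb{I}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\osc}{osc}

\title[Stochastic stability under large derivatives]{A sharp stochastic stability estimate for interval maps with large derivatives}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study small random perturbations of a smooth interval map whose derivatives tend to infinity, at no prescribed speed, along every critical orbit. A Jacobian estimate is combined with backward contraction to bound the transition densities from below. For centred noise of size $\eps$, the stationary densities are shown to converge in $L^1$ to the invariant density at the rate $\eps^{1/\ell-o(1)}$, where $\ell$ is the largest critical order. The exponent is exact for every map with one critical point. The result is applied to the quadratic family and to a finite element scheme.
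\end{abstract}

\maketitle

{\small\noindent{\bf AMS Subject Classification:} 37E05, 37H30, 37C40, 37M25.}

\section{Introduction}

Invariant densities describe the long-time statistics of chaotic systems, but every experiment or simulation is subject to small errors. One therefore asks whether the stationary densities of small random perturbations converge in $L^1$ to the invariant density as the noise vanishes. This property is called strong stochastic stability. Stability under noise is one of the properties that Palis' programme \cite{Pa} expects of typical systems. General accounts can be found in the monographs \cite{Ki,BDV}.

For interval maps with critical points, both the existence and the stability of the invariant density have been derived from the growth of the derivative along the critical orbits. Existence was proved under exponential growth \cite{CE}, then under summability conditions \cite{NS,BLS}, and finally, by Bruin, Rivera-Letelier, Shen, and van Strien \cite{BRSS}, under the \emph{large derivatives condition}
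\begin{equation}\label{LD}
|DT^n(v)|\to\infty\quad\text{as }n\to\infty,\text{ for every critical value }v.\tag{LD}
\end{equation}
Stochastic stability was obtained for Misiurewicz logistic maps in \cite{KK} and under conditions of Benedicks-Carleson type in \cite{BY,BV}. It was conjectured for multimodal Collet-Eckmann maps in \cite{BLS}, with the suggestion that much slower growth might suffice. Power laws for the speed of convergence were studied numerically in \cite{Lin}.

This paper concerns the stability of maps that satisfy only \eqref{LD}. The model perturbation is the Markov chain
\begin{equation}\label{eq:model}
X_{n+1}=T(X_n)+\eps\xi_n,
\end{equation}
where the $\xi_n$ are independent, bounded, and centred. The closest earlier result is due to Shen \cite{Sh}, who proved strong stochastic stability, for a wide class of random maps, when $\sum_n|DT^n(v)|^{-1}<\infty$ for every critical value $v$. As he points out, his deterministic estimates need only \eqref{LD}. Summability enters through the binding argument, which keeps random orbits close to the critical orbit, and without it the accumulated noise is no longer comparable to a single error. To our knowledge, it has remained open whether \eqref{LD} implies stability, even for uniform noise in \eqref{eq:model}. We also know of no proved rate of convergence for these maps. We show that the stationary density $f_\eps$ and the invariant density $\rho$ satisfy
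\[
\|f_\eps-\rho\|_{1}\le C_\eta\,\eps^{1/\ell-\eta}\quad\text{for every }\eta>0,
\]
and that $1/\ell$ is the exact exponent when $T$ has one critical point. For centred noise, stability thus holds under the growth condition that gives existence in \cite{BRSS}.

The method has a parallel in the work of Carlini, Silva, and Zorkot \cite{CSZ} on first order mean field games. One step of their Lagrange-Galerkin scheme pushes a density forward by a map and then averages it. They show that the averaging does no harm to $L^p$ norms, so that a one-sided bound on the Jacobian of the map suffices to propagate a bound on the density. The law of \eqref{eq:model} evolves by the same two operations. We work locally and with lower bounds, by propagating a bump carried by a moving interval. The push-forward costs a power of the ratio between the mean and the maximal Jacobian on the interval. The averaging costs a power of the factor by which it widens the interval. The moving interval always contains the exact images of the initial one, so deterministic estimates apply to it and no binding argument is needed. The total cost turns out to be $\eps^{o(1)}$.

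The plan is the following. Section~\ref{sec:prel} contains the assumptions and the known results that we use. Section~\ref{sec:chains} deals with the unperturbed map: it estimates the growth and distortion of moving intervals, and the regularity of $\rho$. Section~\ref{sec:lower} treats the perturbed operator and ends with the lower bound of Proposition~\ref{prop:doeblin}. The two parts are combined in Section~\ref{sec:main}, where Theorem~\ref{th:existence} gives the stationary density and Theorem~\ref{th:main} is the main result. Section~\ref{sec:examples} presents two examples.

\section{Preliminaries}\label{sec:prel}

\subsection{Notation}
Let $I=[0,1]$. An interval is compact and has positive length, unless it is called open or is defined as a connected component. We write $|A|$ for the Lebesgue measure of $A$, $\one_A$ for its indicator function, and $\|\cdot\|_q$ for the norm of $L^q$. Functions on $I$ are extended by zero. The letter $C$ denotes positive constants that depend only on $T$ and on the number $\theta$ in (H3) below, and subscripts indicate further dependence. We write $A\lesssim B$ if $A\le CB$, and $A\asymp B$ if $A\lesssim B\lesssim A$. The transfer operator of $T$ is
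\[
\LL g(y)=\sum_{Tx=y}\frac{g(x)}{|T'(x)|}.
\]

\subsection{Assumptions}
We work under the following hypotheses.
\begin{enumerate}[{\bf(H1)}]
\item The map $T\colon I\to\,]0,1[$ is of class $C^1$, and all its periodic points are hyperbolic repelling. Its critical set $\Cr$ is a finite subset of $]0,1[$, outside which $T$ is of class $C^3$. For each $c\in\Cr$ there are $\ell_c>1$ and $C^3$ diffeomorphisms $\phi_1,\phi_2$ of $\RR$ such that $\phi_1(c)=\phi_2(Tc)=0$ and $|\phi_2\circ T|=|\phi_1|^{\ell_c}$ near $c$. We set $\ell=\max_c\ell_c$ and $\V=T(\Cr)$.
\item The map $T$ satisfies \eqref{LD} and is ergodic with respect to the Lebesgue measure.
\item There is $\theta\in\,]0,1[$ such that, for every small $\eps>0$, the Borel function $\kappa_\eps\colon\RR^2\to[0,\infty[$ satisfies, for all $y,z\in\RR$:
\begin{enumerate}[{\rm(i)}]
\item $\kappa_\eps(y,z)=0$ if $|y-z|>\eps$, and $\kappa_\eps(y,z)\ge\theta/\eps$ if $|y-z|\le\theta\eps$;
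\item $\int\kappa_\eps(y',z)\dd y'=\int\kappa_\eps(y,z')\dd z'=1$;
\item $\int(z'-y)\kappa_\eps(y,z')\dd z'=0$.
\end{enumerate}
\end{enumerate}

\begin{remark}\label{rem:assumptions}
By {\rm(H1)}, $T$ is not monotone, so $\Cr\neq\emptyset$. By \eqref{LD}, $\Cr\cap\V=\emptyset$. Ergodicity is also assumed in \cite{Sh}, and it is automatic when there is one critical point \cite{SV}.

We consider the Markov chain $(X_n)$ for which $X_{n+1}$ has the density $\kappa_\eps(\cdot,TX_n)$, given $X_n$. It stays in $I$ when $\eps$ is small. Its densities evolve by the operator
\[
P_\eps=K_\eps\LL,\qquad\text{where }K_\eps g(y)=\int\kappa_\eps(y,z)g(z)\dd z.
\]
We write $p^n_\eps(x,\cdot)$ for the density of $X_n$ when $X_0=x$.
\end{remark}

\subsection{The unperturbed map}
Set $d(x)=\dist(x,\Cr)$ and $\Delta(x)=d(x)|T'(x)|$. Near $c\in\Cr$, (H1) gives
\begin{equation}\label{eq:local}
|T'(x)|\asymp|x-c|^{\ell_c-1},\qquad \Delta(x)\asymp|x-c|^{\ell_c}\asymp|Tx-Tc|.
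\end{equation}
It also gives a constant $C_1\ge1$ such that, on $I\setminus\Cr$,
\begin{equation}\label{eq:global}
\dist(Tx,\V)\le C_1\Delta(x),\qquad |T'|\gtrsim\Delta^{1-1/\ell},\qquad |T''|\lesssim|T'|/d.
\end{equation}
For an interval $J\subset I$, define
\[
\lambda(J)=\max_J|T'|,\qquad\delta(J)=\max_J\Delta,\qquad\omega(J)=\frac{|J|}{\max_Jd}.
\]
We call $\delta(J)$ the \emph{depth} of $J$. It is small when $J$ lies close to a critical point. The following elementary facts are proved in the appendix.

\begin{proposition}\label{prop:elem}
Assume {\rm(H1)}. There is $C_0>0$ such that, for all intervals $E\subset J\subset I$:
\begin{enumerate}[{\rm(i)}]
\item {\rm[Size of the image]} $|J|\le\omega(J)\lesssim1$, $\ \delta(J)\gtrsim|J|^\ell$, and $|TJ|\asymp\omega(J)\delta(J)$.
\item {\rm[Subintervals]} $|TE|\gtrsim(|E|/|J|)^{\ell-1}\lambda(J)|E|$.
\item {\rm[Distortion]} $|TJ|\ge e^{-C_0\omega(J)}\lambda(J)|J|$. If $\omega(J)\le1/2$, then $|T'|\ge e^{-C_0\omega(J)}\lambda(J)$ and $\Delta\gtrsim\delta(J)$ on $J$.
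\end{enumerate}
\end{proposition}

Let $\widetilde B(c,\delta)$ be the component of $T^{-1}(]Tc-\delta,Tc+\delta[)$ that contains $c$. The next proposition collects the published results used in the proofs.

\begin{proposition}\label{prop:known}
Assume {\rm(H1)-(H2)}. Then the following hold:
\begin{enumerate}[{\rm(i)}]
\item {\rm[Invariant density]} There is a unique probability density $\rho$ with $\LL\rho=\rho$. It belongs to $L^p$ for all $p<\ell/(\ell-1)$.
\item {\rm[Backward contraction]} Let $r>1$. For all sufficiently small $\delta>0$, all $c\in\Cr$, and all $n\ge1$, every component $W$ of $T^{-n}(\widetilde B(c,r\delta))$ with $\dist(W,\V)<\delta$ has $|W|\le\delta$.
\item {\rm[Small preimages]} For every $h>0$ there is $h'>0$ such that $|W|\le h$ whenever $W$ is connected and $|T^nW|\le h'$ for some $n\ge0$.
\item {\rm[Koebe principle]} There are $h_K>0$ and $\tau\in\,]0,1[$ with the following property. If $T^n$ maps $W$ diffeomorphically onto an open interval $Y$ with $|Y|\le h_K$, then $|DT^n|$ varies by a factor of at most $2$ on $W\cap T^{-n}(\tau Y)$. Here $\tau Y$ is concentric with $Y$ and has length $\tau|Y|$.
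\item {\rm[Expansion away from $\Cr$]} For every $\gamma>0$ there are $C_\gamma>0$ and $\Theta>1$ such that $|DT^n(x)|\ge C_\gamma^{-1}\Theta^n$ whenever $\Delta(T^kx)\ge\gamma$ for all $0\le k<n$.
\end{enumerate}
\end{proposition}
\begin{proof}
Items (i) and (ii) are the main results of \cite{BRSS}, with uniqueness coming from ergodicity. All periodic points are repelling and there are no wandering intervals \cite[Chapter~IV]{MS}, so the Julia set of $T$ is $I$. Items (iii) and (iv) are then stated in \cite[Section~2]{RL}, the latter as a consequence of \cite[Theorem~C]{SV}. Item (v) is Ma\~n\'e's theorem \cite{Ma}.
\end{proof}

\section{Expansion estimates for the unperturbed map}\label{sec:chains}

We assume (H1)-(H2) throughout this section. A \emph{chain} is a finite sequence of intervals $J_0,\dots,J_n\subset I$ with $TJ_k\subset J_{k+1}$ for $k<n$. We write $\delta_k=\delta(J_k)$ and $\omega_k=\omega(J_k)$.

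Lemma~\ref{lem:point} is a known type of consequence of backward contraction (see \cite{BRSS,Sh}). The two bounds in Proposition~\ref{prop:sum} are counterparts of the polynomial shrinking of Rivera-Letelier and Shen \cite{RS} and of the total distortion estimate in \cite{Sh}. We need them for arbitrary chains, whose intervals may be enlarged at every step and may contain critical points, so we give complete proofs.

\begin{lemma}\label{lem:point}
Let $M\ge1$ and let $\delta>0$ be small enough, depending on $M$. Suppose that $y\in I$ and $n\ge0$ satisfy
\[
\dist(y,\V)\le C_1\delta,\qquad\Delta(T^jy)\ge\delta/M\ \text{ for }0\le j<n,\qquad\Delta(T^ny)\le\delta.
\]
Then $|DT^n(y)|\ge M\delta^{1/\ell_c-1}$, where $c$ is the critical point nearest to $T^ny$.
\end{lemma}
\begin{proof}
We choose below a large $r$ and a small $\gamma\in\,]0,1[$, both depending on $M$, and we take $\delta$ small in terms of them. Let $Y$ be the open interval with centre $c$ and radius $(r\delta)^{1/\ell_c}$. Let $W_j$ be the component of $T^{-(n-j)}(Y)$ containing $T^jy$. We have $Y\subset\widetilde B(c,Cr\delta)$. Hence Proposition~\ref{prop:known}(ii), with the constant $Cr/\gamma$, gives
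\[
\dist(W_j,\V)<\delta'\ \Longrightarrow\ |W_j|\le\delta'\qquad\text{for }\delta'\in\{\gamma\delta,2C_1\delta\}.
\]
For $j=n$ the premise is false, since $\Cr\cap\V=\emptyset$. In particular, $|W_0|\le2C_1\delta$.

Suppose that $W_j$ contains a critical point $c'$ for some $j<n$. Then $Tc'\in W_{j+1}$, so $|W_{j+1}|\le\gamma\delta$ and $W_j\subset\widetilde B(c',2\gamma\delta)$. Thus $\Delta(T^jy)\lesssim\gamma\delta$, which is impossible if $\gamma$ is a small multiple of $1/M$. Nor does $W_j$ meet $\partial I$, because it is short by Proposition~\ref{prop:known}(iii) and has a point within $C_1\delta$ of $T(I)$. Therefore $T^n$ maps $W_0$ diffeomorphically onto $Y$.

Since $|T^ny-c|\lesssim\delta^{1/\ell_c}$, we have $T^ny\in\tau Y$ for large $r$. The Koebe principle yields
\[
|DT^n(y)|\ge\frac{\tau|Y|}{2|W_0|}\gtrsim r^{1/\ell}\delta^{1/\ell_c-1},
\]
and it remains to take $r$ large.
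\end{proof}

\begin{lemma}\label{lem:landing}
There is $M_0\ge1$ with the following property. For each $M\ge M_0$ there are $\bar\delta_M,\bar h_M>0$ and $\Theta_M>1$ such that every chain with $|J_k|\le\bar h_M$ for $k<n$ satisfies:
\begin{enumerate}[{\rm(i)}]
\item If $\delta_k>\bar\delta_M$ for all $k<n$, then $|J_n|\ge C_M^{-1}\Theta_M^n|J_0|$.
\item Let $\delta\le\bar\delta_M$ and let $E\subset J_0$ be an interval on which $\dist(\cdot,\V)\le C_1\delta$. If $\delta_n\le\delta\le\delta_k$ for all $k<n$, then
\[
|TJ_n|\ge M(\delta_n/\delta)^{1-1/\ell}|E|.
\]
\end{enumerate}
\end{lemma}
\begin{proof}
Choose $\bar\delta_M$ so that Lemma~\ref{lem:point} applies for $\delta\le\bar\delta_M$ with the constant $M'=CM$, where $C$ is large. Choose $\bar h_M$ so that $|J|\le\bar h_M$ and $\delta(J)>\bar\delta_M$ imply $\omega(J)\le1/2$.

(i): This follows from Propositions~\ref{prop:elem}(iii) and~\ref{prop:known}(v).

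(ii): We use induction on $n$, and we first show that $\omega_k\le1/2$ for $k<n$. This is clear if $\delta_k>\bar\delta_M$. Otherwise, let $m\le n$ be the first index after $k$ with $\delta_m\le\delta_k$. Apply the induction hypothesis to $J_{k+1},\dots,J_m$, with $TJ_k$ and $\delta_k$ in place of $E$ and $\delta$. Since $|TJ_m|\lesssim\delta_m\le\delta_k$, we get
\[
M|TJ_k|\le(\delta_k/\delta_m)^{1-1/\ell}|TJ_m|\lesssim\delta_k.
\]
Hence $\omega_k\lesssim1/M$, and $\omega_k\le1/2$ if $M_0$ is large.

It follows that $\Delta\gtrsim\delta$ on $J_k$ for $k<n$. So $T^n$ is monotone on $E$, and Lemma~\ref{lem:point} applies at every point of $E$. If $c$ is the critical point near $J_n$, then $|J_n|\ge M'\delta^{1/\ell_c-1}|E|$. Moreover $|TJ_n|\gtrsim\delta_n^{1-1/\ell_c}|J_n|$, by \eqref{eq:local} and Proposition~\ref{prop:elem}(ii). We conclude by using $\delta_n\le\delta$ and $\ell_c\le\ell$.
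\end{proof}

The first consequence is that an interval cannot shrink much if it is not too short compared with its distance to $\V$.

\begin{proposition}\label{prop:nocollapse}
There is $h_0>0$ with the following property. Let $\delta>0$ and let $E\subset I$ be an interval on which $\dist(\cdot,\V)\le\delta$. If $|T^kE|\le h_0$ for all $0\le k<n$, then
\[
|T^nE|\gtrsim\delta\,(|E|/\delta)^\ell.
\]
\end{proposition}
\begin{proof}
Take $M=M_0$, $h_0=\bar h_M$, and $J_k=T^kE$. Put $\delta_{-1}=\delta$ and $q_k=|J_{k+1}|$. For $-1\le k<n$ we have $\dist(\cdot,\V)\le C_1\delta_k$ on $J_{k+1}$, and $q_k\lesssim\delta_k$.

If $\delta_k>\bar\delta_M$ for all $0\le k<n$, the claim follows from Lemma~\ref{lem:landing}(i) and $|E|\lesssim\delta$. Otherwise, let $k_0\ge-1$ be the first index with $\delta_{k_0}\le\bar\delta_M$. The inequality
\begin{equation}\label{eq:record}
q_{k}\gtrsim(\delta_{k}/\delta)^{1-1/\ell}|E|
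\end{equation}
holds for $k=k_0$. This is trivial if $k_0=-1$. If $k_0\ge0$, then $\delta>\bar\delta_M$, Lemma~\ref{lem:landing}(i) gives $|J_{k_0}|\gtrsim|E|$, and \eqref{eq:global} gives $q_{k_0}\gtrsim\delta_{k_0}^{1-1/\ell}|J_{k_0}|$.

Let $m$ minimise $\delta_k$ over $k_0\le k<n$. Starting from $k_0$, move repeatedly to the first later index of no greater depth, until $m$ is reached. By Lemma~\ref{lem:landing}(ii), the quantity $q_k\delta_k^{1/\ell-1}$ does not decrease under these moves. Hence \eqref{eq:record} holds for $k=m$. Together with $q_m\lesssim\delta_m$, it gives $(\delta_m/\delta)^{1/\ell}\gtrsim|E|/\delta$, and then $q_m\gtrsim\delta(|E|/\delta)^\ell$.

Starting now from $m$, move repeatedly to an index of least depth among the later indices below $n$, as long as that depth is at most $\bar\delta_M$. The depths do not decrease under these moves. By Lemma~\ref{lem:landing}(ii), with $\delta$ equal to the new depth, neither does $q_k$. We finish by applying Lemma~\ref{lem:landing}(i) after the last index reached.
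\end{proof}

\begin{proposition}\label{prop:sum}
For every $\eta\in\,]0,1/2[$ there is $h_\eta\in\,]0,\min\{h_0,1/2\}]$ such that every chain with $0<\sigma\le|J_k|\le h_\eta$ for all $0\le k\le n$ satisfies
\[
n\le C_\eta\sigma^{-2\eta}\qquad\text{and}\qquad\sum_{k=0}^n\omega_k\le\eta\log(1/\sigma)+C_\eta.
\]
\end{proposition}
\begin{proof}
We choose $r\ge3$, $M\ge M_0$, and $h_\eta\le\bar h_M$ below, in this order. Let $S=\{k\,|\,\delta_k\le\bar\delta_M\}$. For $k\in S$, put $\delta_k^*=\min\{r\delta_k,\bar\delta_M\}$. The \emph{parent} of $k$ is the first $m>k$ with $\delta_m\le\delta_k^*$, if there is one. It belongs to $S$.

If $k<k'$ are in $S$ and $k$ has no parent in $]k,k']$, then $\delta_{k'}>r\delta_k$. This has two consequences. First, since $\sigma^\ell\lesssim\delta_k\lesssim1$, at most $C(1+\log(1/\sigma)/\log r)$ indices of $S$ have no parent. Second, if $k_0<k_1<\cdots$ have the same parent $m$, then $\delta_{k_p}\ge r^{p-1}\delta_m$.

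Let $m$ be the parent of $k$. Apply Lemma~\ref{lem:landing}(ii) to $J_{k+1},\dots,J_m$, with $E=TJ_k$ and $\delta=\delta_k^*$. By Proposition~\ref{prop:elem}(i),
\[
\omega_k\lesssim\frac1M\,\frac{\delta_k^*}{\delta_k}\Big(\frac{\delta_m}{\delta_k^*}\Big)^{1/\ell}\omega_m\le\frac rM\Big(\frac{\delta_m}{\delta_k}\Big)^{1/\ell}\omega_m.
\]
Thus, if $M$ is large in terms of $r$ and $\eta$, the sum of $\omega_k^\eta$ over the indices with parent $m$ is at most $\omega_m^\eta/2$. Summing over $m\in S$ and using $\omega_k\lesssim1$, we obtain
\begin{equation}\label{eq:sumS}
\sum_{k\in S}\omega_k\lesssim\sum_{k\in S}\omega_k^\eta\lesssim1+\frac{\log(1/\sigma)}{\log r},
\end{equation}
with constants independent of $r$, $M$, and $\eta$. Fix $r$ so that the left-hand side is at most $\frac\eta2\log(1/\sigma)+C$, and then fix $M$.

For $k\notin S$, let $m\ge k$ be the first index in $S\cup\{n\}$. Lemma~\ref{lem:landing}(i) gives
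\[
\omega_k\le C_M|J_k|\le C_M'\Theta_M^{k-m}\omega_m.
\]
With \eqref{eq:sumS}, this yields $\sum_{k=0}^n\omega_k^\eta\le C_\eta\log(1/\sigma)$, where $C_\eta$ does not depend on $h_\eta$. Since $\omega_k\ge\sigma$, the bound on $n$ follows. Finally,
\[
\sum_{k\notin S}\omega_k\le(C_Mh_\eta)^{1-\eta}C_\eta\log(1/\sigma)\le\frac\eta2\log(1/\sigma)
\]
if $h_\eta$ is small enough.
\end{proof}

\begin{lemma}\label{lem:cover}
The following hold:
\begin{enumerate}[{\rm(i)}]
\item {\rm[Shrinking]} Let $\beta>0$. If $W$ is an interval, $n\ge1$, and $|T^nW|$ is small enough, depending only on $\beta$, then $|W|\le C_\beta n^{-\beta}$.
\item {\rm[Covering]} For every $h>0$ there are an interval $U_0$ and an integer $m_h$ such that every interval $J$ with $|J|\ge h$ satisfies $T^mJ\supset U_0$ for some $m\le m_h$. If $\Cr=\{c\}$, then $U_0$ can be taken to be a neighbourhood of $c$.
\end{enumerate}
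\end{lemma}
\begin{proof}
(i): If $|T^nW|$ is small, then $|T^kW|\le h_\eta$ for all $k\le n$, by Proposition~\ref{prop:known}(iii). Proposition~\ref{prop:nocollapse} with $\delta=1$ gives $|T^kW|\gtrsim|W|^\ell$. Proposition~\ref{prop:sum} then gives $n\le C_\eta|W|^{-2\ell\eta}$, and $\eta$ is arbitrary. The same argument shows that every interval has an iterate longer than $h_{1/4}$.

(ii): For an interval $J$, the set $\bigcup_{k,m\ge0}T^{-m}(T^kJ)$ is completely invariant, so it has full measure. As $T$ is finite-to-one, any two intervals therefore have iterates whose intersection is an interval. By induction, any finitely many intervals have iterates that contain a common interval $U_0$. We apply this to a finite family of intervals such that every interval of length at least $h$ contains one of them.

We may replace $U_0$ by any of its iterates. Suppose that $\Cr=\{c\}$ and that no iterate of $U_0$ has $c$ in its interior. Then every $T^n$ is injective on $U_0$. Take $p$ disjoint subintervals of $U_0$. Each has an iterate longer than $h_{1/4}$. By Proposition~\ref{prop:known}(iii), all later iterates are longer than some $h'>0$ independent of $p$. The images under $T^n$ are disjoint, so $ph'\le1$. This is absurd for large $p$.
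\end{proof}

The last result of the section shows that $\rho$ is almost invariant under the noise.

\begin{proposition}\label{prop:regularity}
Assume {\rm(H1)-(H3)}. For every $\eta>0$ and all small $\eps$,
\[
\|K_\eps\rho-\rho\|_1\le C_\eta\eps^{1/\ell-\eta}.
\]
\end{proposition}
\begin{proof}
For an interval $Q$, put $\osc(Q)=\inf_{a\in\RR}\int_Q|\rho-a|$. Let $\Omega(\delta)$ be the supremum of $\sum_Q\osc(Q)$ over finite families of non-overlapping intervals $Q\subset I$ of length at most $\delta$. Approximating $\rho$ in $L^1$ by continuous functions shows that $\Omega(\delta)\to0$ as $\delta\to0$.

Fix $\gamma\in\,]0,1/2[$, let $\delta$ be small, and put $n=\lceil\delta^{-\gamma}\rceil$. Define
\[
V=\{T^kz\,|\,z\in\Cr\cup\partial I,\ 0\le k\le n\},\qquad r(y)=\min\{h_K/2,\dist(y,V)\},
\]
and $w=\min\{1,n\delta/r\}$. For $y\in I\setminus V$ and $k\le n$, every component of the preimage under $T^k$ of $Y=\,]y-r(y),y+r(y)[$ is mapped diffeomorphically onto $Y$. Let $g$ be an inverse branch of $T^n$ on $Y$, and put $g_k=T^{n-k}\circ g$ for $1\le k\le n$. The set $g_k(Y)$ avoids $\Cr$, so the Koebe principle gives $d(g_k(y))\gtrsim r(y)|g_k'(y)|$. By \eqref{eq:global},
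\begin{equation}\label{eq:branch}
\big|(\log|g'|)'(y)\big|\le\sum_{k=1}^n\frac{|T''(g_k(y))|}{|T'(g_k(y))|}\,|g_k'(y)|\lesssim\frac n{r(y)}.
\end{equation}

Let $|Q|\le\delta$. If $\min_Qr<n\delta$, then $w\ge1/2$ on $Q$ and $\osc(Q)\le2\int_Qw\rho$. Otherwise, $r$ varies by a factor of at most $2$ on $Q$, and
\[
\rho=\LL^n\rho=\sum_W(\rho\circ g_W)|g_W'|\quad\text{on }Q.
\]
Here $W$ runs over the components of $T^{-n}(Q)$ and $g_W\colon Q\to W$ is the inverse branch. By Lemma~\ref{lem:cover}(i), $|W|\le\delta^2$. Let $a_W\ge0$ be a median of $\rho$ on $W$. It attains $\osc(W)$ and satisfies $a_W|W|\le2\int_W\rho$. The function $u=\sum_Wa_W|g_W'|$ therefore satisfies
\[
\int_Q|\rho-u|\le\sum_W\osc(W),\qquad\int_Qu\le2\int_Q\rho.
\]
By \eqref{eq:branch}, $\max_Qu\le(1+C\min_Qw)\min_Qu$. Hence $\osc(Q)\le\sum_W\osc(W)+C\int_Qw\rho$. Summing over a family of intervals $Q$, we find
\[
\Omega(\delta)\le\Omega(\delta^2)+C\int_Iw\rho.
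\]
Let $q>\ell$. Since $V$ has at most $Cn$ points, $\int_Iw^q\le C_qn^2\delta$. H\"older's inequality and Proposition~\ref{prop:known}(i) give $\int_Iw\rho\le C_q\delta^{(1-2\gamma)/q}$. Iterating along $\delta,\delta^2,\delta^4,\dots$, and taking $\gamma$ small and $q$ close to $\ell$, we get $\Omega(\delta)\le C_\eta\delta^{1/\ell-\eta}$.

Finally, divide $\RR$ into intervals $Q$ of length $\eps$, and let $\widehat Q$ be the concentric interval of length $3\eps$. If $\widehat Q$ misses $T(I)$, then $\rho$ and $K_\eps\rho$ vanish on $Q$. Otherwise $\widehat Q\subset I$, and (H3)(i)-(ii) give $\int_Q|K_\eps\rho-\rho|\le2\osc(\widehat Q)$. Thus $\|K_\eps\rho-\rho\|_1\le6\,\Omega(3\eps)$.
\end{proof}

\section{A lower bound for the perturbed transfer operator}\label{sec:lower}

We assume (H1)-(H3) throughout this section. To an interval $J=[\alpha,\beta]$ we associate the probability density
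\[
\varphi_J(x)=\frac{30}{|J|^5}(x-\alpha)^2(\beta-x)^2\,\one_J(x),
\]
which is bounded by $2/|J|$.

\subsection{The push-forward and the averaging}
As in \cite{CSZ}, the push-forward is controlled by a one-sided bound on the Jacobian. In the next lemma, $J$ may contain critical points.

\begin{lemma}\label{lem:push}
For every interval $J\subset I$,
\[
\LL\varphi_J\ge\Big(\frac{|TJ|}{\lambda(J)|J|}\Big)^5\varphi_{TJ}\quad\text{almost everywhere}.
\]
\end{lemma}
\begin{proof}
Write $J=[\alpha,\beta]$ and $\lambda=\lambda(J)$. Choose $\alpha'<\beta'$ in $J$ that are mapped to the two endpoints of $TJ$. Every $y\in TJ$ has a preimage $x\in[\alpha',\beta']$. The distances from $y$ to the endpoints of $TJ$ are at most $\lambda(x-\alpha)$ and $\lambda(\beta-x)$. Hence $\varphi_{TJ}(y)\le\lambda^4(|J|/|TJ|)^5\varphi_J(x)$, while $\LL\varphi_J(y)\ge\varphi_J(x)/\lambda$.
\end{proof}

Put $a_\theta=\theta^4/128$. Let $J^\sharp$ be the interval concentric with $J$ such that
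\begin{equation}\label{eq:sharp}
|J^\sharp|^2=|J|^2+4a_\theta\eps^2.
\end{equation}
It lies in the $\eps$-neighbourhood of $J$. The following estimate is a discrete version of the spreading barrier used in the growth lemmas of Krylov and Safonov \cite{KS}.

\begin{lemma}\label{lem:average}
There is $b\ge1$, depending only on $\theta$, such that for every interval $J$,
\[
K_\eps\varphi_J\ge(|J|/|J^\sharp|)^b\,\varphi_{J^\sharp}.
\]
\end{lemma}
\begin{proof}
We may assume that $J=[-w,w]$. Fix $y$, and put $s=y/w$, $u=\eps/w$, $\varrho=(1+a_\theta u^2)^{1/2}$, and $\psi(t)=\max\{1-t^2,0\}^2$. Let $\xi=(z-y)/\eps$, where $z$ has the density $\kappa_\eps(y,\cdot)$. By (H3), $|\xi|\le1$, $\mathbb E\xi=0$, and the density of $\xi$ is at least $\theta$ on $[-\theta,\theta]$. It suffices to prove that
\begin{equation}\label{eq:barrier}
\mathbb E\,\psi(s+u\xi)\ge\varrho^{-b}\psi(s/\varrho).
\end{equation}
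By symmetry, and since $\psi$ vanishes outside $]-1,1[$, we may assume that $0\le s<\varrho$. Note that $\varrho\le1+\theta u/2$.

Suppose first that $u\ge1/20$. The interval $[s-\theta u,s+\theta u]$ meets $[-1,1]$ in an interval of length at least $\theta/40$. So the left-hand side of \eqref{eq:barrier} is $\gtrsim1/u$. The right-hand side is at most $(1+a_\theta/400)^{-(b-1)/2}/(\sqrt{a_\theta}\,u)$, and \eqref{eq:barrier} holds for large $b$.

Suppose now that $u<1/20$. Since $\psi$ is $2$-Lipschitz,
\begin{equation}\label{eq:dilate}
\psi(s/\varrho)\le\psi(s)+2a_\theta u^2.
\end{equation}
The function $\psi$ is of class $C^{1,1}$ with $\psi''\ge-4$. Thus $\mathbb E\xi=0$ gives $\mathbb E\,\psi(s+u\xi)\ge\psi(s)-2u^2$. If $s\le4/5$, then $\psi(s)\ge1/8$, and \eqref{eq:barrier} follows for large $b$.

If $s>4/5$, we use that $\psi$ is convex on $[3/4,\infty[$, with $\psi''\ge2$ on $[3/4,1[$. The remainder
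\[
R=\psi(s+u\xi)-\psi(s)-u\xi\psi'(s)
\]
is nonnegative. For $\xi\in[-\theta,-3\theta/4]$, the interval $[s+u\xi,\,s+u\xi+\theta u/4]$ lies in $[3/4,\min\{s,1\}]$, so that $R\ge\theta^2u^2/16$. This event has probability at least $\theta^2/4$. Therefore
\[
\mathbb E\,\psi(s+u\xi)-\psi(s)=\mathbb ER\ge\theta^4u^2/64=2a_\theta u^2,
\]
and \eqref{eq:barrier} follows from \eqref{eq:dilate}.
\end{proof}

Starting from an interval $J_0$, define a chain by $J_{k+1}=(TJ_k)^\sharp$. Lemmas~\ref{lem:push} and~\ref{lem:average}, together with Proposition~\ref{prop:elem}(iii), give
\begin{equation}\label{eq:iterate}
P_\eps^n\varphi_{J_0}\ge\exp\Big(-5C_0\sum_{k<n}\omega_k\Big)\Big(\prod_{k<n}\frac{|TJ_k|}{|J_{k+1}|}\Big)^{b}\varphi_{J_n}.
\end{equation}

\subsection{Properties of the iterates}
The first factor in \eqref{eq:iterate} is controlled by Proposition~\ref{prop:sum}. The second one can be very small if the exact images of $J_0$ become much shorter than $\eps$. We first show that the Markov chain always reaches a region where this does not happen.

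Fix $\eta\in\,]0,1/2[$ and put $h=h_\eta$. We write $A\succeq B$ if $A\ge\eps^{C\eta}B$ for all $\eps\le\eps_\eta$. Here $C$ does not depend on $\eta$, and $\eps_\eta$ does not depend on the points and intervals involved. Positive constants that depend on $\eta$ can be absorbed in this relation.

\begin{lemma}\label{lem:safe}
Let $\eps$ be small and $X_0=x\in I$. There are an integer $1\le s\le\eps^{-3\eta}$ and an interval $B\subset I$, both deterministic, such that $[TX_{s-1}-\eps,TX_{s-1}+\eps]\subset B$ almost surely, and every interval $E\subset B$ of length $2\theta\eps$ satisfies
\begin{equation}\label{eq:safe}
|T^nE|\succeq\eps\qquad\text{whenever }|T^kE|\le h\text{ for all }0\le k<n.
\end{equation}
\end{lemma}
\begin{proof}
Let $B_0=\{x\}$ and let $B_{k+1}$ be the closed $\eps$-neighbourhood of $TB_k$. Then $X_k\in B_k$ almost surely. Let $t\ge1$ be the first index with $\omega(B_t)>h$. The intervals $B_1,\dots,B_{t-1}$ form a chain with lengths in $[2\eps,h]$. By Proposition~\ref{prop:sum}, $t$ is finite and
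\begin{equation}\label{eq:tube}
t+1\le\eps^{-3\eta},\qquad\exp\Big(-C_0\sum_{1\le k<t}\omega(B_k)\Big)\succeq1.
\end{equation}
Put $\Lambda_k=\prod_{1\le j<k}\lambda(B_j)$, choose $s$ minimising $\Lambda_k$ over $1\le k\le t+1$, and let $B=B_s$. From $|B_{k+1}|\le\lambda(B_k)|B_k|+2\eps$ we obtain
\begin{equation}\label{eq:tubesize}
|B_k|\le2\eps\sum_{j=1}^k\frac{\Lambda_k}{\Lambda_j}\le2\eps(t+1)\frac{\Lambda_k}{\Lambda_s}\qquad\text{for }1\le k\le t+1.
\end{equation}

Let $E\subset B$ have length $2\theta\eps$, and put $E_k=T^{k-s}E\subset B_k$. We claim that
\begin{equation}\label{eq:compare}
|E_k|\succeq\eps\Lambda_k/\Lambda_s\succeq|B_k|\qquad\text{for }s\le k\le t+1.
\end{equation}
The second inequality follows from \eqref{eq:tube} and \eqref{eq:tubesize}. The first is trivial for $k=s$. For $k\le t$, it follows from Proposition~\ref{prop:elem}(iii) and \eqref{eq:tube}. For $k=t+1>s$, it follows from the case $k=t$ and Proposition~\ref{prop:elem}(ii), applied to $E_t\subset B_t$. This proves the claim, and with it \eqref{eq:safe} for $n\le t+1-s$.

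Put $\delta=C_1\delta(B_t)+\eps$. Then $\dist(\cdot,\V)\le\delta$ on $B_{t+1}$, and Proposition~\ref{prop:elem}(i) gives $|B_{t+1}|\gtrsim h\,\delta(B_t)+\eps$. Hence $|E_{t+1}|\succeq\delta$. For $n>t+1-s$, Proposition~\ref{prop:nocollapse} applied to $E_{t+1}$ gives $|T^nE|\succeq\delta\ge\eps$.
\end{proof}

Let $U_0$ be given by Lemma~\ref{lem:cover}(ii) for our $h$. Fix an interval $U$ in the interior of $U_0$, which we take to be a neighbourhood of $c$ if $\Cr=\{c\}$.

\begin{lemma}\label{lem:spread}
Let $\eps$ be small and let $E\subset I$ be an interval of length $2\theta\eps$ that satisfies \eqref{eq:safe}. Then $P_\eps^j\varphi_E\succeq\one_U$ for some $j\le\eps^{-3\eta}$.
\end{lemma}
\begin{proof}
Let $J_0=E$ and $J_{k+1}=(TJ_k)^\sharp$, and let $n$ be the first index with $|J_n|>h$. All these intervals have length $\gtrsim\eps$. By Proposition~\ref{prop:sum}, $n$ is finite and
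\begin{equation}\label{eq:inner}
n\le C_\eta\eps^{-2\eta},\qquad\exp\Big(-C_0\sum_{k<n}\omega_k\Big)\succeq1.
\end{equation}
Put $\mu_k=\prod_{j<k}(|TJ_j|/|J_j|)$. Since $T^jE\subset J_j$ for all $j$, Proposition~\ref{prop:elem}(iii), \eqref{eq:inner}, and \eqref{eq:safe} give
\[
\mu_k\succeq\prod_{j<k}\lambda(J_j)\ge\frac{|T^kE|}{|E|}\succeq1\qquad\text{for }k\le n.
\]
By \eqref{eq:sharp}, $|J_{k+1}|^2/\mu_{k+1}^2=|J_k|^2/\mu_k^2+4a_\theta\eps^2/\mu_{k+1}^2$. Therefore
\[
\prod_{k<n}\frac{|J_{k+1}|}{|TJ_k|}=\frac{|J_n|}{\mu_n|E|}=\Big(1+\frac{a_\theta}{\theta^2}\sum_{k=1}^n\mu_k^{-2}\Big)^{1/2}\le\eps^{-C\eta}.
\]
It follows from \eqref{eq:iterate} that $P_\eps^n\varphi_E\succeq\varphi_{J_n}$.

By Lemma~\ref{lem:cover}(ii), $J_{n+m}\supset T^mJ_n\supset U_0$ for some $m\le m_h$. During these $m$ further steps, $\omega_k\lesssim1$, and $|TJ_k|$ is bounded below by a positive constant depending only on $T$ and $\eta$. So, by \eqref{eq:iterate}, they cost only a constant factor. Finally, $\varphi_{J_{n+m}}\ge30\dist(U,\partial U_0)^4$ on $U$.
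\end{proof}

\begin{proposition}\label{prop:doeblin}
For every $\eta>0$ there is an interval $U\subset I$ with the following property. For every small $\eps$ there is an integer $1\le N\le\eps^{-\eta}$ such that
\begin{equation}\label{eq:doeblin}
\frac1N\sum_{k=1}^Np^k_\eps(x,\cdot)\ge\eps^\eta\,\one_U\qquad\text{for all }x\in I.
\end{equation}
If $\Cr=\{c\}$, then $U$ can be taken to be a neighbourhood of $c$.
\end{proposition}
\begin{proof}
Let $X_0=x$, let $s$ be as in Lemma~\ref{lem:safe}, and let $\nu$ be the law of $X_{s-1}$. Put $E_z=[Tz-\theta\eps,Tz+\theta\eps]$. By (H3)(i), $\kappa_\eps(\cdot,Tz)\ge\theta^2\varphi_{E_z}$. For $\nu$-almost every $z$, the interval $E_z$ satisfies \eqref{eq:safe}. With $N_1=\lfloor\eps^{-3\eta}\rfloor$, Lemma~\ref{lem:spread} gives
\[
\sum_{j=0}^{N_1}p_\eps^{s+j}(x,\cdot)\ge\theta^2\int\sum_{j=0}^{N_1}P_\eps^j\varphi_{E_z}\dd\nu(z)\succeq\one_U.
\]
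Taking $N=2N_1$ gives the statement with $C\eta$ in place of $\eta$. This suffices, because $C$ does not depend on $\eta$.
\end{proof}

\section{Stochastic stability}\label{sec:main}

We now combine Propositions~\ref{prop:regularity} and~\ref{prop:doeblin}. The argument is the classical perturbation bound for Markov chains that satisfy a Doeblin condition (see e.g.~\cite{Mi}).

\begin{theorem}\label{th:existence}
Assume {\rm(H1)-(H3)}. If $\eps$ is small enough, the Markov chain $(X_n)$ has a unique stationary probability measure, and this measure has a density $f_\eps$.
\end{theorem}
\begin{proof}
Fix $\eta>0$, take $U$ and $N$ from Proposition~\ref{prop:doeblin}, and put $S_\eps=N^{-1}\sum_{k=1}^NP_\eps^k$. By \eqref{eq:doeblin}, $S_\eps g\ge\eps^\eta\|g\|_1\one_U$ for every nonnegative $g\in L^1(I)$. Applying this to positive and negative parts, we get
\begin{equation}\label{eq:contraction}
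\|S_\eps g\|_1\le(1-\eps^\eta|U|)\|g\|_1\qquad\text{whenever }\int_Ig=0.
\end{equation}
Hence $S_\eps$ has exactly one fixed probability density $f_\eps$. As $P_\eps$ commutes with $S_\eps$, we have $P_\eps f_\eps=f_\eps$. Conversely, every stationary measure is absolutely continuous, and its density is fixed by $S_\eps$.
\end{proof}

\begin{theorem}\label{th:main}
Assume {\rm(H1)-(H3)}. Then the following hold:
\begin{enumerate}[{\rm(i)}]
\item {\rm[Rate of convergence]} For every $\eta>0$ there is $C_\eta>0$ such that, for all small $\eps$,
\[
\|f_\eps-\rho\|_1\le C_\eta\,\eps^{1/\ell-\eta}.
\]
\item {\rm[Optimality]} If $T$ has exactly one critical point, then
\[
\lim_{\eps\to0}\frac{\log\|f_\eps-\rho\|_1}{\log\eps}=\frac1\ell.
\]
\item {\rm[Stronger norms]} If $\eps\kappa_\eps$ is bounded uniformly in $\eps$, then $f_\eps\to\rho$ in $L^q$ for every $1\le q<\ell/(\ell-1)$.
\end{enumerate}
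\end{theorem}
\begin{proof}
(i): We have $P_\eps\rho=K_\eps\rho$, and $P_\eps$ does not increase the $L^1$ norm. Thus $\|S_\eps\rho-\rho\|_1\le N\|K_\eps\rho-\rho\|_1$. By \eqref{eq:contraction},
\[
\|f_\eps-\rho\|_1\le(1-\eps^\eta|U|)\|f_\eps-\rho\|_1+\eps^{-\eta}\|K_\eps\rho-\rho\|_1.
\]
Proposition~\ref{prop:regularity} gives $\|f_\eps-\rho\|_1\le C_\eta\eps^{1/\ell-3\eta}$, and $\eta$ is arbitrary.

(ii): The critical point $c$ is a global extremum of $T$, say a maximum. Put $v=Tc$. Then $\rho=0$ on $]v,1]$. Moreover $f_\eps=S_\eps f_\eps\ge\eps^\eta$ on the neighbourhood $U$ of $c$. By \eqref{eq:local}, the points $x\in U$ with $Tx\ge v-\theta\eps/2$ form a set of measure $\gtrsim\eps^{1/\ell}$ when $\eps$ is small. From each of them, the Markov chain jumps into $]v,1]$ with probability at least $\theta^2/2$. By stationarity,
\[
\|f_\eps-\rho\|_1\ge\int_v^1f_\eps\gtrsim\eps^{1/\ell+\eta}.
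\]
Together with (i), this proves the assertion.

(iii): We have $f_\eps-K_\eps\rho=K_\eps\LL(f_\eps-\rho)$. The norm of $K_\eps$ from $L^1$ to $L^q$ is at most $\sup_z\|\kappa_\eps(\cdot,z)\|_q=O(\eps^{1/q-1})$. Since $1-1/q<1/\ell$, assertion (i) gives $\|f_\eps-K_\eps\rho\|_q\to0$. By (H3)(i)-(ii), the operators $K_\eps$ are contractions of $L^q$ that converge strongly to the identity. As $\rho\in L^q$, the result follows.
\end{proof}

\begin{remark}\label{rem:main}
\begin{enumerate}[{\rm(i)}]
\item For centred additive noise as in Section~\ref{sec:additive}, Theorem~\ref{th:main} removes the summability assumption of \cite{Sh} and adds a rate. The range of $q$ in {\rm(iii)} is the full range in which \cite{BRSS} gives $\rho\in L^q$.
\item The theorem of \cite{Sh} is not contained in ours, since it allows random maps that are not centred and have unbounded or degenerate transition densities. We use the centring condition {\rm(H3)(iii)} only in Lemma~\ref{lem:average}. We do not know whether it can be dropped under \eqref{LD}.
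\end{enumerate}
\end{remark}

\section{Examples}\label{sec:examples}

\subsection{Additive noise and the quadratic family}\label{sec:additive}
Let $k$ be a bounded probability density on $[-1,1]$ that has mean zero and is bounded away from zero near the origin. The kernel $\kappa_\eps(y,z)=\eps^{-1}k((y-z)/\eps)$ satisfies (H3), and the associated Markov chain is \eqref{eq:model}.

Let $T(x)=ax(1-x)$ with $a<4$, put $c=1/2$, and suppose that $|DT^n(Tc)|\to\infty$. Since $T$ has negative Schwarzian derivative, its periodic points are repelling \cite[Chapter~II]{MS}. For small $\gamma>0$, it maps $[T^2c-5\gamma,Tc+\gamma]$ into the interior of that interval. After rescaling, (H1)-(H2) hold with $\ell=2$. Theorem~\ref{th:main} gives
\[
\|f_\eps-\rho\|_1=\eps^{1/2+o(1)},
\]
together with convergence in $L^q$ for every $q<2$. By \cite{AM}, this applies in particular to almost every parameter for which $T$ has no attracting cycle.

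\subsection{A Lagrange-Galerkin scheme with a piecewise linear basis}
The piecewise constant averaging used in \cite{CSZ} is not centred, but its piecewise linear analogue is. Given a mesh size $\Delta x>0$, let $\beta_i(x)=\max\{0,1-|x/\Delta x-i|\}$ for $i\in\mathbb Z$. Consider the scheme, with lumped mass matrix,
\begin{equation}\label{eq:scheme}
m_{n+1,i}=\frac1{\Delta x}\sum_jm_{n,j}\int_I\beta_i(Tx)\beta_j(x)\dd x.
\end{equation}
It is a piecewise linear Markov approximation of $\LL$, of the type studied in \cite{DL}. The functions $\sum_im_{n,i}\beta_i$ evolve by $P_\eps$, where
\[
\eps=2\Delta x,\qquad\kappa_\eps(y,z)=\frac1{\Delta x}\sum_i\beta_i(y)\beta_i(z).
\]
This kernel is symmetric, is bounded by $1/\Delta x$, and reproduces affine functions. If $|y-z|\le\Delta x/4$, the node nearest to $y$ shows that $\kappa_\eps(y,z)\ge1/(8\Delta x)$. So (H3) holds with $\theta=1/8$.

Under (H1)-(H2), the scheme \eqref{eq:scheme} therefore has a unique stationary probability density for small $\Delta x$. Its $L^1$ error is $O((\Delta x)^{1/\ell-\eta})$ for every $\eta>0$, and it converges to $\rho$ in $L^q$ for every $q<\ell/(\ell-1)$.

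\appendix
\section{}

\begin{proof}[Proof of Proposition~\ref{prop:elem}]
By \eqref{eq:local}, $|T'(x)|\asymp\prod_{c\in\Cr}|x-c|^{\ell_c-1}$ on $I$. A point can be close to at most one critical point, so
\begin{equation}\label{eq:doubling}
|T'(x)|\lesssim\Big(1+\frac{|x-x'|}{d(x')}\Big)^{\ell-1}|T'(x')|\qquad\text{for all }x\in I,\ x'\in I\setminus\Cr.
\end{equation}
Since $\Cr$ is finite, $E$ contains an interval $E'$ with $|E'|\gtrsim|E|$ on which $d\gtrsim|E|$. On $E'$, the map $T$ is monotone and \eqref{eq:doubling} gives $|T'|\gtrsim(|E|/|J|)^{\ell-1}\lambda(J)$. This proves (ii).

Taking $E=J$, we get $\max_Jd\gtrsim|J|$ and $|TJ|\asymp\lambda(J)|J|$. Hence $\omega(J)\lesssim1$ and $\delta(J)\gtrsim|J|^\ell$, while $|J|\le\omega(J)$ because $d\le1$. Applying \eqref{eq:doubling} at a point $x'$ that maximises $d$ on $J$ gives $\delta(J)\asymp\lambda(J)\max_Jd$. This proves (i).

If $\omega(J)\le1/2$, then $d\ge\frac12\max_Jd$ on $J$. Integrating the bound $|T''|/|T'|\lesssim1/d$ from \eqref{eq:global} gives all the assertions of (iii). If $\omega(J)>1/2$, the first assertion of (iii) follows from (ii) after increasing $C_0$.
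\end{proof}

\end{document}
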